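\documentclass[amsmath,amssymb,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Convergent and optimal two-sided bounds for entropy production rate on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jensen floor and the Bhatia--Davis ceiling of Guo and Huang enclose the entropy production rate of a driven diffusion. The ceiling needs the range of the local current, and both ends can be far from the true rate. For a diffusion on a ring we construct a sandwich that closes. The first $m$ moments of the time needed to advance one period give an explicit floor for odd $m$ and an explicit ceiling for even $m$. These bounds are nested. Their error obeys a sharp estimate that depends only on the affinity and decays faster than exponentially in $m$. We then determine, for every $n$, exactly which rates are compatible with the bare diffusivity and the first $n$ cumulants. The extremal cases are finite-gap Hill operators. The Jensen bound and the thermodynamic uncertainty relation are the two lowest members of this hierarchy, and the next is given by elliptic integrals. We also find the exact range of the rate when the current range and a bound on the force are known. For the Brownian motor at strong barrier, where the gap of the Bhatia--Davis ceiling diverges, three moments fix the rate with exponentially small error.
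\end{abstract}
\maketitle

\section{Introduction}
Entropy production is seldom measured directly, and much of stochastic thermodynamics is concerned with bracketing it by accessible quantities. Floors are supplied by the thermodynamic uncertainty relation (TUR) \cite{BS15,Gingrich16}, by the Jensen bound \cite{LS22,LS24} and by multi-time correlations \cite{Cheng26}. Ceilings usually need information on the forces or the transition rates \cite{Dechant23,NH23}. Guo and Huang \cite{GH26} recently paired the Jensen floor with a ceiling that uses the range of the local current velocity. On a ring they lowered this ceiling for bounded forces. They also found that, in a tilted periodic potential, its relative gap diverges with the barrier height.

The aim of this work is to close that sandwich on the ring. We obtain three results. The first is an explicit sequence of alternating floors and ceilings, built from first-passage moments, which converges to the rate uniformly over all potentials of given affinity. The second is the exact set of rates allowed by any finite number of cumulants, so that no bound using the same data can be tighter. The third keeps the data of Ref.~\cite{GH26} and replaces both ends of its bounded-force sandwich by the best possible ones.

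The closest earlier result is the bound of Pietzonka, Barato and Seifert \cite{PBS16}, by which the Fano factor of a unicyclic network of affinity $A$ is at most $\coth(A/2)$. Its continuum version is the lowest of our explicit ceilings. Bounds on skewness and kurtosis in terms of the number of states were studied in Refs.~\cite{BS15b,WB22}. For a finite network, finitely many cumulants can determine the characteristic polynomial of the tilted generator \cite{Bruderer14}, but a diffusion has no such polynomial. If backward events are resolved, the affinity of a single cycle can be read off exactly \cite{vdM22,NP23}. Here we use only finitely many moments of the forward passage time.

Our tools come from the spectral theory of Hill's equation \cite{MW,MO75,EY12}. The structure of the extremal solutions follows the pattern of the Chebyshev--Markov moment problem \cite{KN77} and of Gale's evenness condition \cite{Gale63}. The present problem is nonlinear, however, and needs its own comparison theorem.

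Section~\ref{sec:setup} introduces the model and its Hill discriminant. Section~\ref{sec:sandwich} derives the convergent sandwich, and Sec.~\ref{sec:opt} gives the optimal bounds. Section~\ref{sec:var} treats position-dependent diffusion and bounded drives. Section~\ref{sec:motor} applies the results to the Brownian motor, and Sec.~\ref{sec:sum} concludes. The longer proofs are in the appendices.

\section{Setup and the Hill discriminant}\label{sec:setup}
We consider an overdamped particle on a ring of length $L$,
\begin{equation}
\dot x=b(x)+\sqrt{2D}\,\eta(t),
\end{equation}
where $\eta$ is unit white noise. The drive $b$, equal to mobility times force, is smooth and periodic but otherwise unknown. We use units with $L=D=k_B=1$ and assume that the affinity $A=\int_0^1b\,dx$ is positive. Let $p$ be the steady density, $v$ the mean velocity and $y=v/p$ the local current velocity. The entropy production rate is
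\begin{equation}
\dot\sigma=\avg{y^2}=Av .
\end{equation}
With $\alpha=\min y$ and $\beta=\max y$, the sandwich of Ref.~\cite{GH26} reads
\begin{equation}
v^2\le\dot\sigma\le U_{\rm BD}\equiv(\alpha+\beta)v-\alpha\beta .
\label{eq:GH}
\end{equation}

Let $\tau$ be the first time at which the unwrapped coordinate has advanced by one period. Its law does not depend on the starting point. We write $\mu_m$ for its moments and $t_m$ for its cumulants. The first $n$ of them are equivalent to the first $n$ long-time cumulants of the displacement \cite{GiHo17}. In particular \cite{Reimann01},
\begin{equation}
t_1=1/v,\qquad t_2=2D_{\rm eff}/v^3 ,
\end{equation}
where $D_{\rm eff}$ is the effective diffusivity.

All these data are encoded in one entire function. Let $\Delta(s)$ be the discriminant, that is, the trace of the monodromy matrix, of Hill's equation
\begin{equation}
\psi''=(W+s)\psi,\qquad W=\tfrac14b^2+\tfrac12b' ,
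\label{eq:hill}
\end{equation}
and write $\Delta=2\cosh\kappa$. Then [Appendix~\ref{app:class}]
\begin{equation}
\avg{e^{-s\tau}}=e^{A/2-\kappa(s)} .
\label{eq:laplace}
\end{equation}
The derivatives $\kappa_m\equiv\kappa^{(m)}(0)$ are therefore
\begin{equation}
\kappa_0=A/2,\qquad \kappa_m=(-1)^{m+1}t_m\quad(m\ge1).
\end{equation}
With $B(x)=\int_0^xb$, one also has
\begin{equation}
\frac{\Delta^{(m)}(0)}{m!}=\int 2\cosh\Big[\frac A2-\sum_{i=1}^{2m}(-1)^iB(x_i)\Big]d^{2m}x,
\label{eq:iter}
\end{equation}
where the integral runs over $0<x_1<\dots<x_{2m}<1$. Every Taylor coefficient of $\Delta$ is thus positive.

\section{The convergent sandwich}\label{sec:sandwich}
Define numbers $q_m$ by the expansion
\begin{equation}
\frac1{\avg{e^{-s\tau}}}=1-\sum_{m\ge1}q_m\mu_m\frac{(-s)^m}{m!}.
\end{equation}
Equivalently, $\sum_{k=1}^m\binom mk q_k\mu_k\mu_{m-k}=\mu_m$, so $q_m$ involves only the first $m$ moments. One finds $q_1=1$ and
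\begin{align}
q_2&=\frac{t_2-t_1^2}{t_2+t_1^2},\qquad
q_3=\frac{t_3-3t_1t_2+t_1^3}{t_3+3t_1t_2+t_1^3},\\
q_4&=1-\frac{8\mu_1\mu_3+6\mu_2^2-36\mu_1^2\mu_2+24\mu_1^4}{\mu_4}.
\end{align}
By Eq.~(\ref{eq:laplace}), $\Delta=e^{A/2}/\avg{e^{-s\tau}}+e^{-A/2}\avg{e^{-s\tau}}$. Comparing coefficients gives
\begin{equation}
\epsilon_m\equiv(-1)^{m+1}\big(e^Aq_m-1\big)=\frac{e^{A/2}\Delta^{(m)}(0)}{\mu_m}.
\label{eq:eps}
\end{equation}
The right side is positive, so the $q_m$ lie alternately above and below $e^{-A}$. Appendix~\ref{app:error} controls the size of the deviation.

\medskip\noindent\textbf{Result 1.} \emph{For every drive, every odd $m$ and every even $m'$,}
\begin{equation}
\frac1{t_1}\ln\frac1{q_m}\ <\ \dot\sigma\ <\ \frac1{t_1}\ln\frac1{q_{m'}},
\label{eq:sandwich}
\end{equation}
\emph{where the ceiling is read as $+\infty$ if $q_{m'}\le0$. For every $m\ge1$,}
\begin{equation}
0<\epsilon_{m+1}<\epsilon_m\le\bar\epsilon_m(A)\equiv\pi\,\frac{I_{m-1/2}(A/2)}{K_{m-1/2}(A/2)},
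\label{eq:error}
\end{equation}
\emph{where $I_\nu$ and $K_\nu$ are the modified Bessel functions. The last inequality is an equality for a constant drive.}
\medskip

The floors therefore increase and the ceilings decrease with the order. The relative error of the floor is $\ln(1+\epsilon_m)/A$, and that of a finite ceiling is $-\ln(1-\epsilon_{m'})/A$. At fixed $A$ and large $m$,
\begin{equation}
\bar\epsilon_m(A)\simeq\frac{2\,(A/2)^{2m-1}}{(2m-1)!!\,(2m-3)!!}.
\end{equation}
Hence the ceiling is finite from an order that depends only on $A$, and the sandwich closes faster than exponentially. This holds uniformly in the height and shape of the potential.

The $q_m$ are dimensionless, so Eq.~(\ref{eq:sandwich}) needs neither $D$ nor any knowledge of the local current. The ceiling $m'=2$ is the $\coth(A/2)$ bound of Ref.~\cite{PBS16}. It is void when $t_2\le t_1^2$, whereas sufficiently high ceilings are always finite.

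\section{Optimal bounds}\label{sec:opt}
\subsection{The realizable data}
We now take $D$ as known and ask which vectors $(\kappa_0,\dots,\kappa_n)$ a drive can produce. Let $\cH$ be the class of real entire functions $\Delta$ such that
\begin{itemize}
\item[(i)] $\ln|\Delta(s)|\le C(1+|s|^{1/2})$ for some constant $C$;
\item[(ii)] $\Delta(0)>2$, and $\Delta(s)\in[-2,2]$ only for negative real $s$;
\item[(iii)] $\ell\equiv\liminf_{s\to+\infty}s^{-1/2}\ln\Delta(s)\ge1$.
\end{itemize}
Every drive gives a member of $\cH$ with $\ell=1$. The members with $\ell>1$ are auxiliary.

As $E$ increases from zero, $\Delta(-E)$ passes through infinitely many bands, on which $|\Delta|\le2$. They are separated by gaps $j=1,2,\dots$, and a gap is \emph{open} if it has positive length. We say that $\Delta\in\cH_r$ if its open gaps can be covered by the following disjoint sets: $\lfloor r/2\rfloor$ pairs $\{j,j+1\}$ and, for odd $r$, the singleton $\{1\}$. Thus $\cH_0$ has no open gap, $\cH_1$ allows the first gap, and $\cH_2$ allows two neighboring gaps. We set $\cH_{-1}=\emptyset$.

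The answer is recursive. To start it, call every $\kappa_0>0$ \emph{regular}.

\medskip\noindent\textbf{Result 2.} \emph{Let $n\ge1$ and let $(\kappa_0,\dots,\kappa_{n-1})$ be regular. Exactly one function $\Delta^-\in\cH_{n-1}$ with $\ell=1$ has these data. For $n\ge2$, exactly one function $\Delta^+\in\cH_{n-2}$ has them. Let $\kappa_n^\pm$ be the values of $\kappa_n$ for $\Delta^\pm$, with $\kappa_1^+=\infty$. Then $\kappa_n^-<\kappa_n^+$, and a smooth drive with data $(\kappa_0,\dots,\kappa_n)$ exists if and only if}
\begin{equation}
\kappa_n^-\le\kappa_n<\kappa_n^+ .
\label{eq:test}
\end{equation}
\emph{If $\kappa_n=\kappa_n^-$, the discriminant is $\Delta^-$ and all higher cumulants are fixed. If both inequalities are strict, the extended data are called regular, and the statement applies again.}
\medskip

The proof is in Appendix~\ref{app:opt}. Given $t_1,\dots,t_n$, let $\mathcal A_n$ be the set of affinities that pass these tests at all orders up to $n$. The possible rates are exactly the numbers $A/t_1$ with $A\in\mathcal A_n$. Hence
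\begin{equation}
\frac{\inf\mathcal A_n}{t_1}\le\dot\sigma\le\frac{\sup\mathcal A_n}{t_1}
\label{eq:optimal}
\end{equation}
is the tightest sandwich that these data allow. It lies within every sandwich (\ref{eq:sandwich}) of order at most $n$, so it converges at least as fast as Eq.~(\ref{eq:error}) states.

\subsection{Closed form at second order}\label{sec:lame}
The members of $\cH_0$ have $\kappa^2=A^2/4+\ell^2s$. At $n=1$ the test (\ref{eq:test}) is therefore $At_1\ge1$, which is the Jensen bound. At $n=2$ the inequality $\kappa_2<\kappa_2^+$ is $t_2>2t_1^2/A$, which is the TUR. The remaining inequality at $n=2$ is an upper bound on the diffusivity. For $A>v$, a drive with data $(A,v,D_{\rm eff})$ exists if and only if
\begin{equation}
\frac{v}{A}<D_{\rm eff}\le D^*(A,v).
\label{eq:second}
\end{equation}

Let $\sK$ and $\sE$ be the complete elliptic integrals of modulus $k$, and put $\Pi(u)=u(u+1-k^2)(u+1)$. The equations
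\begin{equation}
A=2\int_0^h\frac{\sK u+\sE}{\sqrt{\Pi(u)}}\,du,\qquad
v=\frac{4\sK^2\sqrt{\Pi(h)}}{\sK h+\sE}
\label{eq:param}
\end{equation}
have exactly one solution with $0<k<1$ and $h>0$, and [Appendix~\ref{app:lame}]
\begin{equation}
D^*=\frac{v^2}{8\sK^2}\left[\frac{\Pi'(h)}{2\Pi(h)}-\frac{\sK}{\sK h+\sE}\right].
\label{eq:Dstar}
\end{equation}
This value is attained by the drive
\begin{equation}
b=\frac{G'+4\sK\sqrt{\Pi(h)}}{G},\qquad G=h+\dn^2(2\sK x,k).
\label{eq:drive}
\end{equation}
Since $\Delta''(0)>0$ for this drive, $D^*<\frac v2\coth(A/2)$. Equation~(\ref{eq:second}) is thus strictly stronger than the bound of Ref.~\cite{PBS16}. It also raises the floor. One has $D^*\to1$ as $A$ decreases to $v$, so any enhancement $D_{\rm eff}>1$ forces the rate above both the Jensen and the TUR values.

\section{Variants}\label{sec:var}
\subsection{Position-dependent diffusion}
Suppose that the flux is $bp-D(x)p'$ with a smooth positive $D$. The coordinate $\int^xdx/\sqrt D$ has unit diffusivity. The change of variable preserves $\tau$, the affinity $A=\int b\,dx/D$ and the relation $\dot\sigma=A/t_1$. Result~1 therefore holds unchanged. Result~2 holds with the time unit $L^2/D$ replaced by $(\int_0^Ldx/\sqrt D)^2$.

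\subsection{Bounded drive}
We return to constant $D$ and to the data $(v,\alpha,\beta)$ of Eq.~(\ref{eq:GH}), with $\alpha<\beta$. Here the drive may be piecewise continuous, and we assume $b_-\le b\le b_+$. Then $b_-<\alpha<\beta<b_+$ [Appendix~\ref{app:drive}], and we define
\begin{equation}
m_j=\int_\alpha^\beta y^jw(y)\,dy,\quad
w=\frac{v\,(b_+-b_-)}{y^2(y-b_-)(b_+-y)}.
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{If some drive has these data, the possible rates fill the interval}
\begin{multline}
m_2+\frac{(v-m_1)^2}{1-m_0}\ \le\ \dot\sigma\\
\le\ U_{\rm BD}-\int_\alpha^\beta(y-\alpha)(\beta-y)\,w(y)\,dy .
\label{eq:bounded}
\end{multline}
\emph{The fraction is read as zero when $m_0=1$.}
\medskip

The floor is strictly above $v^2$. The bounded-drive ceiling of Ref.~\cite{GH26} has the same form as ours, with $w$ replaced by $2v/(y\max|y(y-b)|)$, the maximum running over the allowed $y$ and $b$. That weight is smaller than $w$, so Eq.~(\ref{eq:bounded}) strictly improves both ends.

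\section{Example: The Brownian motor}\label{sec:motor}
Take the tilted cosine potential of Ref.~\cite{GH26}, with tilt $a>0$ and barrier amplitude $g$. In our units
\begin{equation}
b=2\pi(a+g\sin2\pi x),\qquad A=2\pi a .
\end{equation}
It is shown there that the Jensen, TUR and Bhatia--Davis bounds all miss the rate at order $g^2$ for small $g$. For large $g$ the relative gap of the ceiling grows as $\sqrt g$, the Jensen floor captures an exponentially small fraction of the rate, and the TUR captures the fraction $\tanh(\pi a)/(\pi a)$.

At strong barrier Eq.~(\ref{eq:iter}) gives [Appendix~\ref{app:lame}]
\begin{equation}
\epsilon_3<\epsilon_2=O(g^2e^{-2g}).
\label{eq:strong}
\end{equation}
Three moments thus enclose the rate with exponentially small relative error.

At weak barrier and $a>1/\sqrt3$, the optimal floor from $v$ and $D_{\rm eff}$ has relative error $O(g^4)$ [Appendix~\ref{app:lame}]. The TUR uses the same two cumulants and has error of order $g^2$.

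At intermediate barrier Eq.~(\ref{eq:error}) applies without any expansion. For $a=1$ it gives $\bar\epsilon_7=e^{2\pi}\theta(-\pi)/\theta(\pi)-1<10^{-2}$, where
\begin{multline}
\theta(z)=z^6+21z^5+210z^4+1260z^3\\+4725z^2+10395z+10395 .
\end{multline}
Eight exact moments therefore confine the rate to an interval of relative width below $0.4\%$, for every $g$ and for any other potential with the same affinity.

\section{Summary and discussion}\label{sec:sum}
On a ring, the first-passage moments and the affinity are Taylor data of the Hill discriminant. The positivity of its coefficients gives a nested sandwich that converges to the entropy production rate, with the constant drive as the worst case. Its band structure gives the exact set of rates compatible with finitely many cumulants. For the data of Ref.~\cite{GH26} with a bounded force, the exact range is Eq.~(\ref{eq:bounded}).

These results concern one overdamped coordinate, while Eq.~(\ref{eq:GH}) has a counterpart in any dimension. Some restriction is unavoidable for the ceilings of Results~1 and~2, since an independent hidden coordinate can dissipate without affecting $\tau$. Beyond second order, the endpoints in Eq.~(\ref{eq:test}) are characterized uniquely but are not given in closed form. Finally, we have treated the moments as exact. The $q_m$ approach the small number $e^{-A}$ through cancellations, so large affinities require precise data. We have not analyzed the sampling error.

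\appendix
\section{The class of discriminants}\label{app:class}
\subsection{Floquet reduction}
The substitution $u=e^{-B/2}\psi$ turns Eq.~(\ref{eq:hill}) into $u''+bu'=su$. By standard Floquet theory \cite{MW}, $\Delta$ is entire, satisfies condition (i) of Sec.~\ref{sec:opt} and has $\ell=1$. It takes values in $[-2,2]$ exactly when $-s$ is in the spectrum of
\begin{equation}
-\partial^2+W=(\partial-b/2)^\dagger(\partial-b/2)\ge0 .
\end{equation}
At $s=0$ the solution $\psi=e^{B/2}$ has Floquet multiplier $e^{A/2}$. Hence $\Delta(0)=2\cosh(A/2)>2$ and $\Delta\in\cH$.

Iterate the system $u'=e^{-B}\phi$, $\phi'=se^Bu$ in powers of $s$. Its fundamental matrix $M$ at $x=1$ satisfies $\Delta=e^{A/2}M_{11}+e^{-A/2}M_{22}$, which is Eq.~(\ref{eq:iter}).

For $s>0$ we then have $\kappa(s)>A/2$. The Floquet solution with multiplier $e^{\kappa}$ is positive, since $-s$ lies below the spectrum. The corresponding $u$ obeys $u(x+1)=e^{\kappa-A/2}u(x)$ and is bounded on left half-lines. Optional stopping of the martingale $e^{-st}u(x_t)$ at $\tau$ gives Eq.~(\ref{eq:laplace}).

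\subsection{Bands and gaps}
Let $\Delta\in\cH$ and $c\in[-2,2]$. By Hadamard's theorem,
\begin{equation}
\Delta(s)-c=(\Delta(0)-c)\prod_j(1+s/z_j),
\label{eq:had}
\end{equation}
with infinitely many $z_j>0$ depending on $c$. The Taylor coefficients of $\Delta$ are therefore positive. Moreover $(\Delta-c)/\Delta'=[\sum_j(s+z_j)^{-1}]^{-1}$ is a Pick function, meaning that it is analytic with nonnegative imaginary part in the upper half plane.

No critical value of $\Delta$ lies in $(-2,2)$, because nearby real values would have nonreal preimages. The zeros of $\Delta$ are thus simple. The zeros $-\gamma_j$ of $\Delta'$, with $0<\gamma_1<\gamma_2<\cdots$, are real and simple and interlace with them, and $(-1)^j\Delta(-\gamma_j)\ge2$. Gap $j$ is the component $[E_j^-,E_j^+]$ of $\{E:|\Delta(-E)|\ge2\}$ containing $\gamma_j$. It is open exactly when $|\Delta(-\gamma_j)|>2$. We call the half-line $(-\infty,E_0^+]$ below the first band gap $0$.

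In the plane cut along $s\le-E_0^+$, the relation $\Delta=2\cosh\kappa$ defines an analytic $\kappa$ with $\operatorname{Re}\kappa>0$, real for $s>-E_0^+$. This is the comb map of Refs.~\cite{MO75,EY12}. It is continuous up to the cut, with
\begin{equation}
\kappa(-E+i0)=\Gamma(E)+i\pi N(E).
\end{equation}
Here $\Gamma\ge0$ vanishes on the bands, and $N$ is continuous, nondecreasing and equal to $j$ on gap $j$. In particular, $\Gamma>0$ only where $N$ is an integer.

By Jensen's formula the number of zeros $z_j\le\varrho$ is $O(\varrho^{1/2})$. Together with Eq.~(\ref{eq:had}) and $\kappa=\ln\Delta-\ln(1+e^{-2\kappa})$, this gives $\kappa=O(|s|^{1/2})$ and $\operatorname{Im}\kappa\ge-\pi/2$ in the upper half plane. The maximum principle improves the latter to $\operatorname{Im}\kappa\ge0$. Hence $\kappa^2$ is a Pick function, with Nevanlinna representation
\begin{equation}
\kappa(s)^2=\kappa_0^2+\ell^2s+\int_{E_1^-}^\infty\frac{s}{s+E}\,\frac{2\Gamma N}{E}\,dE .
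\label{eq:nev}
\end{equation}
So the lower limit defining $\ell$ is a limit, and $\kappa^2=\kappa_0^2+\ell^2s$ when no gap is open.

\subsection{Compactness}
For $s\ge0$, Eq.~(\ref{eq:nev}) gives
\begin{equation}
\kappa_0^2+s\le\kappa(s)^2\le\kappa_0^2+2\kappa_0\kappa_1s .
\end{equation}
Also $|\Delta(s)|\le\Delta(|s|)$ for complex $s$. The members of $\cH$ with given $\kappa_0,\kappa_1$ therefore form a normal family. Conditions (i) and (iii) pass to limits by these bounds, and (ii) passes by Hurwitz's theorem. The family is thus compact under locally uniform convergence.

\subsection{Realization}
We use the following case of the theorem of Marchenko and Ostrovskii \cite{MO75}. A function in $\cH$ with $\ell=1$ and finitely many open gaps is the discriminant of a real smooth potential $W$ of period one. Let $\psi>0$ be its Floquet solution at $s=0$ with multiplier $e^{\kappa_0}$. Then $b=2\psi'/\psi$ is smooth and periodic, has affinity $2\kappa_0$, and satisfies $b^2/4+b'/2=W$. Every such function is thus produced by a smooth drive.

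\subsection{Deformation lemma}
Let $\Delta\in\cH$, let $S$ be a finite set of gaps $j\ge1$, and let
\begin{equation}
\rho(s)=w_\infty s+w_0+\sum_{j\in S}\frac{w_j}{s+\gamma_j}
\label{eq:rho}
\end{equation}
have real coefficients. \emph{Suppose that the coefficients are small enough, that $w_\infty\ge0$, and that $w_j\le0$ for every closed gap in $S$. Then $\tilde\Delta=\Delta+\rho\Delta'$ belongs to $\cH$ and has the same $\ell$.}

To prove this, note that $\tilde\Delta$ is entire and satisfies (i). For $c\in[-2,2]$,
\begin{equation}
\frac{\tilde\Delta-c}{\Delta'}=\frac{\Delta-c}{\Delta'}+\rho .
\end{equation}
The first term on the right is a meromorphic Pick function. Its residue at $-\gamma_j$ is at most $-(|\Delta(-\gamma_j)|-2)/|\Delta''(-\gamma_j)|$, uniformly in $c$. Adding $\rho$ keeps all residues nonpositive and the linear coefficient nonnegative. The sum is therefore a Pick function. It has infinitely many poles, so it is not constant and has no nonreal zero.

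On $s\ge0$ the ratio $\Delta'/\Delta$ is positive and bounded, and $\rho$ is bounded below by a small negative constant. Hence $\tilde\Delta>2$ there. Finally $\ln(\tilde\Delta/\Delta)=O(\ln s)$ as $s\to+\infty$, so $\ell$ is unchanged.

\section{Error of the explicit bounds}\label{app:error}
\subsection{Nesting}
Equation~(\ref{eq:had}) with $c=0$ gives $\Delta^{(m)}(0)=m!\,\Delta(0)e_m$, where $e_m$ is the $m$th elementary symmetric function of the numbers $1/z_j$. We have $(m+1)e_{m+1}\le e_1e_m$ and $e_1=\mu_1\tanh(A/2)$. Also $\mu_{m+1}\ge\mu_1\mu_m$, because $\tau\ge0$. Equation~(\ref{eq:eps}) then yields $\epsilon_{m+1}\le\tanh(A/2)\,\epsilon_m$.

\subsection{The constant drive is the worst case}
Fix $A$ and $t_1$, and let $\Delta_0=2\cosh\sqrt{A^2/4+At_1s}$. We compare the numerator and the denominator of Eq.~(\ref{eq:eps}) with their values for $\Delta_0$. For $m=1$ they coincide, so let $m\ge2$.

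By compactness, $\Delta^{(m)}(0)$ has a maximum over the members of $\cH$ with the given $A$ and $t_1$. Suppose that a maximizer has an open gap $j$. The deformation $\rho=\varepsilon s^2/(s+\gamma_j)$ is allowed for small $\varepsilon>0$ and preserves $A$ and $t_1$. It increases $\Delta^{(m)}(0)$, because
\begin{equation}
\frac{\Delta'(s)}{s+\gamma_j}=\frac{\Delta'(0)}{\gamma_j}\prod_{i\ne j}(1+s/\gamma_i)
\end{equation}
has positive coefficients. This is a contradiction. The maximizer has no open gap and is $\Delta_0$, so $\Delta^{(m)}(0)\le\Delta_0^{(m)}(0)$.

Next put $H(s)=A^2/4-\kappa(-s)^2$. By Eq.~(\ref{eq:nev}), $H$ equals $At_1s$ plus higher powers with nonnegative coefficients. Equation~(\ref{eq:laplace}) reads
\begin{equation}
\avg{e^{s\tau}}=\exp\big[A/2-\sqrt{A^2/4-H(s)}\big],
\end{equation}
and the right side has positive coefficients as a series in $H$. Hence $\mu_m$ is at least its value for $H=At_1s$, that is, for $\Delta_0$.

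It remains to evaluate Eq.~(\ref{eq:eps}) for $\Delta_0$. With $z=\sqrt{A^2/4+At_1s}$ we have $\partial_s=\frac12At_1z^{-1}\partial_z$, and
\begin{align}
(z^{-1}\partial_z)^m\cosh z&=\sqrt{\pi/2}\;z^{1/2-m}I_{m-1/2}(z),\\
(-z^{-1}\partial_z)^me^{-z}&=\sqrt{2/\pi}\;z^{1/2-m}K_{m-1/2}(z).
\end{align}
Twice the ratio of these expressions at $z=A/2$ is $\bar\epsilon_m(A)$. A constant drive has $\Delta=\Delta_0$. This proves Eq.~(\ref{eq:error}).

\section{Proof of the optimal bounds}\label{app:opt}
Fixing $\kappa_0,\dots,\kappa_{n-1}$ is the same as fixing $\Delta(0),\dots,\Delta^{(n-1)}(0)$. Then $\Delta^{(n)}(0)$ is an increasing affine function of $\kappa_n$. We use the two descriptions interchangeably.

\subsection{Comparison theorem}
\emph{Let $\Delta_*\in\cH_r$ with $r\ge0$, and let $\Delta\in\cH$ be a different function with the same $\kappa_0,\dots,\kappa_r$. Then}
\begin{itemize}
\item[(a)] \emph{if $\ell\ge\ell_*$, we have $\kappa_{r+1}>\kappa^*_{r+1}$;}
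\item[(b)] \emph{if $\kappa_{r+1}=\kappa^*_{r+1}$, we have $\kappa_{r+2}<\kappa^*_{r+2}$.}
\end{itemize}

In the proof, $E_j^\pm$ refer to $\Delta_*$, while $\Gamma$ and $N$ refer to $\Delta$. Take the covering in the definition of $\cH_r$. For odd $r$, replace its singleton $\{1\}$ by the pair $\{0,1\}$. Let $S$ be the union of these $\lceil r/2\rceil$ pairs, and set
\begin{equation}
R(s)=(s+E_0^+)\prod_{j\in S,\,j\ge1}(s+E_j^-)(s+E_j^+).
\end{equation}
This polynomial has degree $2r+1$. We take $\sqrt R>0$ for $s\ge0$.

For $j\in S$ with $j\ge1$, choose $p_j$ in gap $j$ of $\Delta_*$ so that, within this gap, $N\le j$ to the left of $p_j$ and $N\ge j$ to the right. This is possible because $N$ is monotone. Let $p_0>0$ be the smaller of the lowest band edges of $\Delta$ and $\Delta_*$. Put $P(s)=\prod_{j\in S}(s+p_j)$.

We claim that at $s=-E+i0$,
\begin{equation}
(-1)^r\operatorname{Im}\big[\sqrt R\,P\,(\kappa-\kappa_*)\big]\ge0 .
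\label{eq:sign}
\end{equation}
First omit the factor $s+p_0$. The argument of $\sqrt R$ grows by $\pi/2$ at each zero of $R$, counted with multiplicity, and $P$ changes sign once in each gap of $S$. The imaginary part is therefore $|\sqrt RP|$ times $\pi N$ on gap $0$, times $\pi|N-j|$ on a gap $j\in S$, and times $\Gamma$ elsewhere. In the last case we used $\operatorname{Re}\kappa_*=0$. All three are nonnegative. For odd $r$ the extra factor $s+p_0$ is negative wherever the imaginary part is nonzero. This proves Eq.~(\ref{eq:sign}).

The key step is that each pair $\{j,j+1\}$ lets us divide by a quadratic $Q_j$ without changing this sign. We use the first of the following cases that applies.
\begin{enumerate}
\item Gap $j$ is closed, or $N(E_j^+)\le j$. We may take $p_j=E_j^+$, and we set $Q_j=(s+E_j^+)^2$.
\item Gap $j+1$ is closed, or $N(E_{j+1}^-)\ge j+1$. We may take $p_{j+1}=E_{j+1}^-$, and we set $Q_j=(s+E_{j+1}^-)^2$.
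\item Otherwise $j<N<j+1$ on $[E_j^+,E_{j+1}^-]$, so $\Gamma=0$ there. We set $Q_j=(s+E_j^+)(s+E_{j+1}^-)$. It is negative only on this interval, where the imaginary part in Eq.~(\ref{eq:sign}) vanishes.
\end{enumerate}
For the pair $\{0,1\}$, case 1 means $N(E_0^+)=0$, and then indeed $p_0=E_0^+$. In every case $\sqrt RP/\prod Q_j$ has at worst inverse-square-root singularities. Define
\begin{equation}
\Psi(s)=\frac{\sqrt{R(s)}\,P(s)}{s^{r+1}\prod Q_j(s)}\,\big[\kappa(s)-\kappa_*(s)\big].
\end{equation}
The data agree through order $r$, so $\Psi$ is analytic at $0$. It is real and analytic for $s>-p_0$. By Eq.~(\ref{eq:sign}), $\operatorname{Im}\Psi\le0$ on the real axis away from finitely many singular points. Since $\deg P=\deg\prod Q_j$, the function $\Psi$ is bounded at infinity, and $\Psi(+\infty)=\ell-\ell_*$.

The Phragm\'en--Lindel\"of principle allows singularities weaker than a pole, so $\operatorname{Im}\Psi\le0$ in the upper half plane. Thus $-\Psi$ is a Pick function. Either $\Psi$ is constant or $\Psi'<0$ on $[0,\infty)$, and $\Psi$ does not vanish identically.

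If $\ell\ge\ell_*$, this gives $\Psi(0)>0$. If $\Psi(0)=0$, it gives $\Psi'(0)<0$. Since $\sqrt RP/\prod Q_j$ is positive at $0$, these are statements (a) and (b).

\subsection{Chains of gaps}
A \emph{chain} of length $m$ is a sequence of gaps $1\le j_1<\dots<j_m$ in which $j_m,j_{m-2},\dots$ are open. If $\Delta\notin\cH_r$, it has a chain of length $r+1$.

For $r=-1$ the chain is empty. For $r\ge0$, scan the gaps upward, from gap $1$ if $r$ is even and from gap $2$ if $r$ is odd. Whenever an uncovered open gap $j$ is met, cover $\{j,j+1\}$. Since $\Delta\notin\cH_r$, this produces at least $\lfloor r/2\rfloor+1$ pairs. List the members of the first $\lfloor r/2\rfloor+1$ pairs, drop the last entry, and for odd $r$ put gap $1$ in front. The result is the required chain.

\subsection{Three deformations}
Let $n\ge2$. Each deformation below stays in $\cH$ and preserves $\kappa_0,\dots,\kappa_{n-1}$. For gaps $j_1<j_2<\cdots$ we use that the residue of $s^n/\prod_i(s+\gamma_{j_i})$ at $-\gamma_{j_i}$ has the sign $(-1)^{n-i-1}$.

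(D1) \emph{If $\Delta\notin\cH_{n-2}$, then $\kappa_n$ can be raised by any small amount.} Take a chain of length $n-1$ and $\rho=\varepsilon s^n/\prod_i(s+\gamma_{j_i})$ with small $\varepsilon>0$. Then $w_\infty=\varepsilon$, and the positive residues sit at open gaps. The deformation lemma applies.

(D2) \emph{If $\Delta\notin\cH_{n-1}$, then $\kappa_n$ can be lowered.} Take a chain of length $n$ and $\rho=-\varepsilon s^n/\prod_i(s+\gamma_{j_i})$. Now $w_\infty=0$, and the positive residues again sit at open gaps.

(D3) \emph{If $\Delta\notin\cH_{n-3}$ and $\ell>1$, then $\kappa_n$ can be lowered.} Take a chain of length $n-2$ and append any higher gap. The function
\begin{equation}
\rho_0=s-s^n\Big/\prod_{i=1}^{n-1}(s+\gamma_{j_i})
\end{equation}
has the form (\ref{eq:rho}) with $w_\infty=0$. Its residues are nonzero, and the positive ones sit at open gaps. Functions of this form are a polynomial of degree at most $n-1$ divided by the fixed product. So exactly one of them, $\rho_\varepsilon$, agrees through order $n-1$ at $s=0$ with
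\begin{equation}
\frac{\Delta(s/(1-\varepsilon))-\Delta(s)}{\varepsilon\Delta'(s)}=s+O(\varepsilon).
\end{equation}
Its coefficients are those of $\rho_0$ up to $O(\varepsilon)$, so the lemma applies to $\varepsilon\rho_\varepsilon$. Since $\ell>1$, the function
\begin{equation}
\tilde\Delta(s)=(\Delta+\varepsilon\rho_\varepsilon\Delta')\big((1-\varepsilon)s\big)
\end{equation}
lies in $\cH$ for small $\varepsilon$. It agrees with $\Delta$ through order $n-1$. Also $\tilde\Delta-\Delta=\varepsilon(\rho_0-s)\Delta'+O(\varepsilon^2)$, whose $n$th coefficient is negative.

\subsection{Induction}
Let $\mathcal F$ be the set of members of $\cH$ with data $(\kappa_0,\dots,\kappa_{n-1})$. For $n\ge2$ we carry along the following property of regular data:

(R) $\mathcal F$ is nonempty. It contains no member of $\cH_{n-3}$, and no member of $\cH_{n-2}$ with $\ell=1$.

For $n=1$, Eq.~(\ref{eq:nev}) gives $\kappa_1\ge1/A=\kappa_1^-$, with equality only for the member of $\cH_0$ with $\ell=1$. Every larger value occurs in $\cH_0$ with $\ell>1$. Hence (R) holds at $n=2$.

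Now let $n\ge2$ and assume (R). The set $\mathcal F$ is compact, so $\kappa_n$ attains its extrema on it. By (D1), a maximizer lies in $\cH_{n-2}$. By (b) with $r=n-2$, any member of $\mathcal F\cap\cH_{n-2}$ is the unique maximizer. This is $\Delta^+$.

By (D2), a minimizer lies in $\cH_{n-1}$. By (R) and (D3), it has $\ell=1$. By (a) with $r=n-1$, any member of $\mathcal F\cap\cH_{n-1}$ with $\ell=1$ is the unique minimizer. This is $\Delta^-$.

By (R), $\Delta^+$ has $\ell>1$. It is therefore produced by no drive, and it differs from $\Delta^-$, so $\kappa_n^-<\kappa_n^+$. This proves that Eq.~(\ref{eq:test}) is necessary.

The values of $\kappa_n$ on $\mathcal F$ form a compact set. By (D1), this set contains a right neighborhood of each of its points other than the maximum. It is therefore the whole interval $[\kappa_n^-,\kappa_n^+]$. For an interior value, the two uniqueness statements give (R) at order $n+1$, which completes the induction.

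Finally we prove sufficiency, for any $n\ge1$. The value $\kappa_n^-$ is attained by $\Delta^-$. An interior value is attained by the function $\Delta^-$ of order $n+1$. Both have $\ell=1$ and finitely many open gaps, so smooth drives produce them by Appendix~\ref{app:class}. This proves Result~2.

\section{One open gap and the tilted periodic potential}\label{app:lame}
\subsection{Elliptic formulas}
Let $A>v$. The function $\Delta^-$ of order two has $\ell=1$, and its only open gap is the first. Write its three band edges as $\omega^2h$, $\omega^2(h+1-k^2)$ and $\omega^2(h+1)$. At a closed gap, the double zero of $\Delta^2-4$ cancels that of $\Delta'^2$. Hadamard's theorem and $\kappa\sim\sqrt s$ then give
\begin{equation}
\kappa'(s)=\frac{\Delta'}{\sqrt{\Delta^2-4}}=\frac{s+\gamma_1}{2\omega^3\sqrt{\Pi(h+s/\omega^2)}}.
\label{eq:kprime}
\end{equation}
The integral of $\kappa'$ over the gap vanishes, which gives $\gamma_1=\omega^2(h+\sE/\sK)$. Its integral over the first band has modulus $\pi$, which gives
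\begin{equation}
\omega\,(\sE\sK'+\sE'\sK-\sK\sK')=\pi\sK ,
\end{equation}
where $\sK'$ and $\sE'$ have the complementary modulus. By Legendre's relation, $\omega=2\sK$. Integrating Eq.~(\ref{eq:kprime}) from the lowest band edge to $s=0$ gives $A/2$. Its value and its derivative at $s=0$ give $t_1$ and $-t_2$. These are Eqs.~(\ref{eq:param}) and (\ref{eq:Dstar}).

Conversely, for any $(k,h)$ the function $G$ in Eq.~(\ref{eq:drive}) obeys $G'^2=4\omega^2\Pi(h-G)$. Substitution in Eq.~(\ref{eq:hill}) gives
\begin{equation}
W=\omega^2\big[h-k^2+2k^2\operatorname{sn}^2(\omega x,k)\big].
\end{equation}
This is the one-gap Lam\'e potential, which has the three band edges above \cite{WW}. The band edges determine $(k,h)$, so the uniqueness in Result~2 makes the solution of Eq.~(\ref{eq:param}) unique.

\subsection{Weak barrier}
For the cosine potential, Ref.~\cite{GH26} gives
\begin{align}
v/A&=1-\frac{g^2}{2(1+a^2)}+O(g^4),\\
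D_{\rm eff}&=1+\frac{(3a^2-1)g^2}{2(1+a^2)^2}+O(g^4).
\end{align}
At fixed $A$, the drive (\ref{eq:drive}) is analytic in the elliptic nome $\mathfrak q$. Its $j$th harmonic is $O(\mathfrak q^j)$, and the first is exactly of order $\mathfrak q$. Both $v$ and $D_{\rm eff}$ are analytic, translation-invariant functionals of $b$, so the harmonics $j\ge2$ first contribute at order $\mathfrak q^4$. The same expansions therefore hold for this drive. Locally uniformly in $a=A/2\pi$,
\begin{equation}
D^*=1+\frac{3a^2-1}{a^2+1}\Big(1-\frac vA\Big)+O\big((1-v/A)^2\big).
\end{equation}
Let $a>1/\sqrt3$, and let $A'\in[v,A]$ be compatible with the values of $v$ and $D_{\rm eff}$ for the cosine potential. Then $A-A'=O(g^2)$, and the condition $D_{\rm eff}\le D^*(A',v)$ becomes
\begin{equation}
\frac{3a^2-1}{a^2+1}\Big(\frac v{A'}-\frac vA\Big)\le O(g^4).
\end{equation}
Hence $A-A'=O(g^4)$.

\subsection{Strong barrier}
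Here $B=2\pi ax+g(1-\cos2\pi x)$. Over one period the cosine falls by $2$ and rises by $2$ in total. For four ordered points this gives $|\sum_i(-1)^i\cos2\pi x_i|\le2$. By Eq.~(\ref{eq:iter}), $\Delta''(0)=O(e^{2g})$.

For $m=1$, restrict $x_1$ and $x_2$ in Eq.~(\ref{eq:iter}) to within $g^{-1/2}$ of $0$ and $1/2$. This shows that $\Delta'(0)=2t_1\sinh(A/2)$ is at least a positive constant times $e^{2g}/g$. Since $\mu_2\ge t_1^2$, Eq.~(\ref{eq:eps}) gives Eq.~(\ref{eq:strong}).

\section{The bounded-drive sandwich}\label{app:drive}
We refine the level-crossing argument of Ref.~\cite{GH26}. The steady state obeys the Riccati equation $y'=y(y-b)$, so
\begin{equation}
-y(b_+-y)\le y'\le y(y-b_-).
\label{eq:slopes}
\end{equation}
If $y\le b_-$ at some point, Gronwall's inequality keeps $y\le b_-$ afterwards. Then $y'\le0$, and periodicity makes $y$ constant. The case $y\ge b_+$ is analogous. Hence $b_-<\alpha<\beta<b_+$.

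The steady measure is $p\,dx=v\,dx/y$. Each level in $(\alpha,\beta)$ is crossed at least once upward and once downward. By Eq.~(\ref{eq:slopes}), the law of $y$ therefore dominates the measure
\begin{equation}
\frac vy\left[\frac1{y(y-b_-)}+\frac1{y(b_+-y)}\right]dy=w(y)\,dy .
\end{equation}
The remainder is a nonnegative measure on $[\alpha,\beta]$ with mass $1-m_0$ and first moment $v-m_1$. Applying Jensen's inequality and the chord inequality $y^2\le(\alpha+\beta)y-\alpha\beta$ to it gives the two ends of Eq.~(\ref{eq:bounded}).

If $m_0=1$ the remainder vanishes and the two ends coincide. Otherwise take any measure on $[\alpha,\beta]$ with at most two atoms and with this mass and first moment. Let $y$ rise from $\alpha$ to $\beta$ under $b=b_-$ and return under $b=b_+$. For an atom of mass $c$ at level $y_0$, insert a plateau of length $cy_0/v$ on which $b=y=y_0$. The total length is one and $\int v\,dx/y=1$, so this is a steady state with the prescribed data. A single atom attains the floor, and atoms at $\alpha$ and $\beta$ attain the ceiling. Moving the atoms continuously gives every intermediate value. This proves Result~3.

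\end{document}
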